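\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Simple supermodules of infinite length]
{Restricting arbitrary simple supermodules\\ to the even part}
\author{Claude}
\date{Autonomous unpublished manuscript}

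\begin{abstract}
We prove that $\mathfrak{osp}(1|2)$ and $\mathfrak{sl}(2|1)$ are the only
finite dimensional simple complex Lie superalgebras with non-zero odd part
for which every simple supermodule has finite length over the even part.
We also prove that, for $m+n\geq 4$, a Kac module over $\mathfrak{gl}(m|n)$
which is induced from a simple module can have infinite length as a
supermodule. For $\mathfrak{gl}(m|n)$, the Krull dimensions of our examples
are asymptotically as large as possible.
\end{abstract}

\maketitle

\section{Motivation and description of the results}\label{s1}

\subsection{Motivation from the classification of simple supermodules}\label{s1.1}

Let $\s=\s_{\bar0}\oplus\s_{\bar1}$ be a finite dimensional complex Lie
superalgebra. The algebra $U(\s)$ is free of finite rank over
$U(\s_{\bar0})$, so the relation between the two resembles the relation
between a group and a subgroup of finite index. For groups, Clifford's theorem
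shows that simple modules restrict to modules of finite length. This suggests
a first question: \emph{does every simple $\s$-supermodule have finite length
over $\s_{\bar0}$?} The answer is positive in category $\mathscr{O}$. It is
also positive for all simple supermodules over $\mathfrak{q}(2)$, which are
classified in \cite{Ma2}.

For $\s=\mathfrak{gl}(m|n)$, with its usual grading
$\s(-1)\oplus\s(0)\oplus\s(1)$, each simple $\s_{\bar0}$-module $L$ gives
rise to the \emph{Kac module}
\[
K(L)=U(\s)\otimes_{U(\s(0)\oplus\s(1))}L,\qquad \s(1)L=0.
\]
Chen and Mazorchuk proved in \cite{CM} that $K(L)$ has simple top and that,
up to parity, all simple supermodules are obtained in this way. They also
described the rough structure of $K(L)$, which disregards subquotients with
large annihilators. This leaves a second question: \emph{does $K(L)$ always
have finite length as a supermodule?}

Both answers would be positive if tensoring with a finite dimensional module
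$V$ preserved finite length. Stafford showed in \cite{St} that it does not,
already for $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Some finiteness survives.
For simple $L$, the module $V\otimes L$ has an essential socle of finite
length in type $A$, by \cite{CCM}, and in all types if $L$ is holonomic, by
\cite{MMM}.

Stafford's example does not decide the two questions. For a Kac module which
happens to be simple, the first question is indeed one about the tensor product
$\bigwedge\s(-1)\otimes L$. In general, however, a simple supermodule is only
a submodule of such a tensor product, and it may miss the part of infinite
length. For instance, all simple supermodules over
$\mathfrak{osp}(1|2)\oplus\mathfrak{sl}_2$ have length at most two over
$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, see Remark~\ref{rem-osp}. The second
question concerns chains of subsupermodules, and these are much scarcer than
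chains of submodules over the even part. To the best of our knowledge,
neither question has been settled before.

\subsection{Main results}\label{s1.2}

We answer the first question for all simple Lie superalgebras.

{\bf Theorem~\ref{thm-main}.}
{\em Let $\s$ be a finite dimensional simple complex Lie superalgebra with
$\s_{\bar1}\neq0$. All simple $\s$-supermodules have finite length over
$\s_{\bar0}$ if and only if $\s$ is isomorphic to $\mathfrak{osp}(1|2)$ or
to $\mathfrak{sl}(2|1)$.}

For $\mathfrak{gl}(m|n)$ we answer both questions, and we measure the failure
of finite length by the Krull dimension.

{\bf Theorem~\ref{thm-kac}.}
{\em Let $\s=\mathfrak{gl}(m|n)$, where $m\geq n\geq1$.
\begin{enumerate}[$($a$)$]
\item If $m+n\leq3$, then all simple supermodules, and all $K(L)$ with $L$
simple, have finite length over $\s_{\bar0}$.
\item If $m+n\geq4$, set $d=\max\{1,\binom{m-2}{2}+\binom{n}{2}\}$. Then
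there is a simple supermodule of Krull dimension at least $d$ over
$\s_{\bar0}$. There is also a simple $\s_{\bar0}$-module $L$ such that $K(L)$
has Krull dimension at least $d$ as a supermodule.
\end{enumerate}}

By \cite{Le}, the Krull dimension of $U(\s_{\bar0})$ equals
$\binom{m+1}{2}+\binom{n+1}{2}$. This number bounds both Krull dimensions in
(b) from above, and its ratio to $d$ tends to $1$ as $m\to\infty$.

\subsection{Structure of the restricted module}\label{s1.3}

We work with central characters that lie on one wall and are generic
otherwise. Suppose that a simple supermodule contains a simple module $L$
with such a central character. We show that its restriction is a finite
direct sum of simple modules and of modules $\theta L$, where $\theta$ is a
translation out of the wall. The Casimir element detects summands of the
second kind. Their presence therefore depends only on the annihilator of the
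supermodule, and it can be tested on a highest weight supermodule. The
argument rests on the observation that the adjoint of $\theta$ kills no
non-zero submodule or quotient of $\theta L$. We take this use of adjunction
from the study of socles in \cite{CCM,MMM}.

It remains to find $L$ for which $\theta L$ is not artinian. Such an $L$ is
obtained from a non-holonomic simple $\D$-module. Modules of this kind go back
to Stafford \cite{St} and to Bernstein and Lunts \cite{BL}, and the idea of
producing them from derivations without invariant ideals appears in
\cite{Co}. We use a connection on the affine line with coefficients in a
simple quotient of an enveloping algebra. Simplicity comes from a differential
Galois group, and a scalar leading term controls the point at infinity.

We do not determine the largest possible Krull dimensions exactly. For
superalgebras that are not simple, we only give a sufficient condition for the
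failure of finite length, see Proposition~\ref{prop-crit}.

\subsection{Structure of the paper}\label{s1.4}

Section~\ref{s2} lists the known results that we use. In Section~\ref{s3} we
describe $\theta L$ and the restrictions of simple modules. The non-artinian
modules $\theta L$ are constructed in Section~\ref{s4}.
Theorem~\ref{thm-main} is proved in Section~\ref{s5}, and
Theorem~\ref{thm-kac} in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Generic weights on a wall}\label{s2.1}

We work over $\C$. Let $\g=\n_-\oplus\h\oplus\n_+$ be a reductive Lie algebra,
let $U=U(\g)$, and let $Z$ be the center of $U$. We write $W$ for the Weyl
group, $\rho$ for half the sum of the positive roots, $h_\gamma$ for the coroot
of a root $\gamma$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let
$\Lambda\subset\h^*$ be the group of weights that are integral on all coroots.
A \emph{singular vector} is a non-zero weight vector killed by $\n_+$.

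The Verma module $\Delta(\lambda)$ has central character $\chi_\lambda$, and
we set $U_\lambda=U/U\ker\chi_\lambda$. By Duflo's theorems, every Verma module
with central character $\chi_\lambda$ is faithful over $U_\lambda$, and every
primitive ideal is the annihilator of a simple highest weight module, see
\cite{Di,Du}. Hence
\begin{equation}\label{eq-simple}
U_\lambda\text{ is a simple ring if }
(\lambda+\rho)(h_\gamma)\notin\Z\setminus\{0\}\text{ for all roots }\gamma,
\end{equation}
because in this case all these Verma modules are simple.

Fix a simple root $\alpha$. We call $\mu\in\h^*$ \emph{$\alpha$-generic} if
\begin{itemize}
\item $(\mu+\rho)(h_\alpha)=0$, and
\item $\mu(h)\notin\Q$ whenever $h$ is a rational combination of coroots and
$h\notin\Q h_\alpha$.
\end{itemize}
The second condition removes countably many proper affine subspaces from the
wall defined by the first. Thus $\alpha$-generic weights exist, and they can be
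chosen outside any given proper affine subspace of the wall.

In Sections~\ref{s2}--\ref{s4}, the weight $\mu$ is $\alpha$-generic. By
\eqref{eq-simple}, the ring $U_\mu$ is simple. For $\nu\in\mu+\Lambda$ we have
\begin{equation}\label{eq-orbit}
(W\cdot\nu)\cap(\mu+\Lambda)=\{\nu,\,s_\alpha\cdot\nu\}.
\end{equation}
Indeed, if $w\cdot\nu-\nu\in\Lambda$, then $\mu(w^{-1}h-h)\in\Q$ for each coroot
$h$. So the image of $w^{-1}-1$ lies in $\C h_\alpha$, which forces
$w\in\{1,s_\alpha\}$. Set
\[
\Lambda_\mu=\{\nu\in\mu+\Lambda\,:\,(\nu+\rho)(h_\alpha)\leq0\},
\]
and call $\nu\in\Lambda_\mu$ \emph{regular} if the inequality is strict. The
modules $\Delta(\nu)$, for $\nu\in\Lambda_\mu$, are simple, and they have
pairwise different central characters.

\subsection{Projective functors}\label{s2.2}

If $Z$ acts locally finitely on a module, then the \emph{$\chi$-component} of
that module is its generalized eigenspace for the central character $\chi$.
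For $\nu\in\Lambda_\mu$, let $\theta_\nu$ be the translation functor from
$\chi_\mu$ to $\chi_\nu$. It tensors with the simple finite dimensional module
of extremal weight $\nu-\mu$ and then takes the $\chi_\nu$-component. The
translation functor $\theta_\nu^*$ in the opposite direction is both left and
right adjoint to $\theta_\nu$. Both functors are exact.

On the category of $U_\mu$-modules, the classification of projective functors
in \cite[Theorem~3.3]{BG} gives the following.
\begin{enumerate}[(P1)]
\item For a finite dimensional semi-simple $\g$-module $V$, the functor
$V\otimes{}_-$ is a finite direct sum of functors $\theta_\nu$ with
$\nu\in\Lambda_\mu$. The functor $\theta_\mu$ is the identity.
\item The module $\theta_\nu\Delta(\mu)$ is the projective cover $P(\nu)$ of
$\Delta(\nu)$ in $\mathscr{O}$. For regular $\nu$, it has a Verma flag with the
two factors $\Delta(\nu)$ and $\Delta(s_\alpha\cdot\nu)$.
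\item We have $\theta_\nu^*\theta_\nu\cong\mathrm{Id}\oplus\mathrm{Id}$ if $\nu$
is regular, and $\theta_\nu^*\theta_\nu\cong\mathrm{Id}$ otherwise.
\end{enumerate}
The ring $\End_\C(V)\otimes U_\mu$ is simple, so it acts faithfully on
$V\otimes L$ for each non-zero $U_\mu$-module $L$. The image of $Z$ in this ring
is finite dimensional, and the idempotents of that image cut out the components
of $V\otimes L$. This gives one more property.
\begin{enumerate}[(P1)]
\setcounter{enumi}{3}
\item Let $L\neq0$ be a $U_\mu$-module. An element of $\End_\C(V)\otimes U$ kills
the $\chi$-component of $V\otimes L$ if and only if it kills the
$\chi$-component of $V\otimes\Delta(\mu)$.
\end{enumerate}

\subsection{Krull dimension and Gelfand--Kirillov dimension}\label{s2.3}

The Krull dimension $\Kdim M$ of a noetherian module is the deviation of its
poset of submodules, see \cite[Chapter~6]{MR}. It is monotone under embeddings
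of posets, and $\Kdim M\geq1$ if and only if $M$ has infinite length. The Weyl
algebra $A_d$ has Krull dimension $d$.

We use three facts about Gelfand--Kirillov dimension, see \cite{KL}. If
$I\subsetneq Z$ is an ideal of finite codimension, then
$\GKdim U/UI=\dim\g-\dim\h$. An algebra which is finitely generated as a module
over a subalgebra has the same dimension as that subalgebra. A proper quotient
of a prime noetherian algebra of finite Gelfand--Kirillov dimension has strictly
smaller dimension. We also use Dixmier's version of Schur's lemma: endomorphisms
of a simple module of countable dimension over $\C$ are scalars.

\subsection{Localization}\label{s2.4}

We refer to \cite{BB,Kas} for this subsection. All sheaves are quasi-coherent.
Let $G$ be the simply connected group with Lie algebra $[\g,\g]$, and let $G/B$
be its flag variety. For $\gamma\in\Lambda$, let $\mathcal{L}(\gamma)$ be the
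equivariant line bundle whose fiber at $B$ has weight $\gamma$. We identify
$H_2(G/B,\Z)$ with the coroot lattice in such a way that $\mathcal{L}(\gamma)$
has degree $-\gamma(h)$ on a curve of class $h$. Each positive coroot is the
class of a curve.

Sheaves of twisted differential operators on a flag variety are classified by
its second cohomology with complex coefficients. Let $\D_\lambda$ be the one
whose class is $h\mapsto-(\lambda+2\rho)(h)$. Then $\Gamma(\D_\lambda)=U_\lambda$,
and tensoring with $\mathcal{L}(\gamma)$ is an equivalence from
$\D_\lambda$-modules to $\D_{\lambda+\gamma}$-modules.

Assume that $(\lambda+\rho)(h_\gamma)\notin\Z_{>0}$ for all positive roots
$\gamma$. The theorem of Beilinson and Bernstein says that $\Gamma$ is then exact
on $\D_\lambda$-modules and sends each simple module to a simple module or to
zero. If, in addition, none of the numbers $(\lambda+\rho)(h_\gamma)$ is zero,
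then $\Gamma$ is an equivalence with the category of $U_\lambda$-modules.

For $\nu\in\Lambda_\mu$ and a $\D_\nu$-module $\mathcal{F}$, we have
\begin{equation}\label{eq-transl}
\theta_\nu^*\,\Gamma(\mathcal{F})\cong
\Gamma\big(\mathcal{F}\otimes\mathcal{L}(\mu-\nu)\big).
\end{equation}
To see this, let $V$ be the simple module of extremal weight $\mu-\nu$. The sheaf
$V\otimes\mathcal{F}$ is filtered by the sheaves
$\mathcal{F}\otimes\mathcal{L}(\gamma)$, where $\gamma$ runs through the weights
of $V$, and $Z$ acts on these by $\chi_{\nu+\gamma}$. By \eqref{eq-orbit}, the
character $\chi_\mu$ occurs exactly once, namely for $\gamma=\mu-\nu$.

Finally, let $i:X\to G/B$ be a smooth closed subvariety with normal bundle
$\mathcal{N}$. By Kashiwara's theorem, the direct image $i_+$ is an equivalence
from modules over the pull-back of $\D_\lambda$ to $\D_\lambda$-modules supported
on $X$. As an $\mathcal{O}$-module, $i_+\mathcal{F}$ has an exhaustive increasing
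filtration with layers
\begin{equation}\label{eq-layers}
i_*\big(\mathcal{F}\otimes\det\mathcal{N}\otimes S^p\mathcal{N}\big),
\qquad p\geq0.
\end{equation}

\subsection{Differential Galois groups}\label{s2.5}

Let $G'$ be a simply connected semi-simple group with Lie algebra $\g'$. By a
theorem of Mitschi and Singer, there is $a\in\g'[t]$ such that the equation
$y'=ay$ has differential Galois group $G'$ over $\C(t)$, see \cite{MiSi} and
\cite[Section~11.4]{PS}. For $\g'=\mathfrak{sl}_2$ one can take $a=e+tf$, which
gives the Airy equation. Only this case is needed for Theorem~\ref{thm-main}.
The Galois correspondence for differential modules yields the following.
\begin{enumerate}
\item[(G)] Let $F$ be a finite dimensional $\g'$-module. Each $\C(t)$-subspace of
$F\otimes\C(t)$ that is stable under $\frac{d}{dt}-a$ has the form
$F'\otimes\C(t)$, for a $\g'$-submodule $F'$ of $F$.
\end{enumerate}

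\section{Structure of $\theta L$ and of restricted modules}\label{s3}

\subsection{Endomorphisms of $\theta L$}\label{s3.1}

Let $\Omega\in Z$ be the Casimir element of $[\g,\g]$. On a $\chi_\nu$-component,
we write $\omega$ for the action of $\Omega-\chi_\nu(\Omega)$.

\begin{lemma}\label{lem-end}
Let $L$ be a simple $U_\mu$-module and $\nu\in\Lambda_\mu$.
\begin{enumerate}[$($a$)$]
\item If $\nu$ is not regular, then $\theta_\nu L$ is simple.
\item If $\nu$ is regular, then $\End_\g(\theta_\nu L)$ has basis $1,\omega$,
with $\omega^2=0$, and the module $\omega\theta_\nu L$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta_\nu$. We have
$\Hom_\g(Y,\theta L)\cong\Hom_\g(\theta^*Y,L)$ and
$\Hom_\g(\theta L,Y)\cong\Hom_\g(L,\theta^*Y)$. Hence $\theta^*$ kills no non-zero
submodule and no non-zero quotient of $\theta L$. Since $\theta^*$ is exact,
we obtain:
\begin{equation}\label{eq-obs}
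\begin{gathered}
\text{if $Y$ is both a submodule and a quotient of $\theta L$,}\\
\text{and $\theta^*Y$ is simple, then $Y$ is simple.}
\end{gathered}
\end{equation}
Together with (P3), this proves (a).

Let $\nu$ be regular and set $k=-(\nu+\rho)(h_\alpha)$. We first check that
$\omega\neq0$ on $P(\nu)$. Let $Y$ be the sum of the weight spaces of $P(\nu)$ with
weights in $\nu+\Z\alpha$. It is a module over the copy of $\mathfrak{sl}_2$ attached
to $\alpha$, and the root vectors of all other positive roots kill it. So $\Omega$
acts on $Y$ as a scalar plus a non-zero multiple of the Casimir element of
$\mathfrak{sl}_2$.

Over $\mathfrak{sl}_2$, the module $\Delta(\mu)$ is a direct sum of tensor products
of finite dimensional modules with the projective Verma module of highest weight
$-1$. Hence $Y$ is projective in category $\mathscr{O}$ for $\mathfrak{sl}_2$. By (P2),
its Verma factors have highest weights $k-1$ and $-k-1$, so it is the projective
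cover of the second one. The Casimir element is not diagonalizable on this module,
see \cite[Section~3.12]{Hu}. Thus $\omega\neq0$ on $P(\nu)$.

By (P4), $\omega$ is a non-zero nilpotent endomorphism of $\theta L$. By (P3) and
adjunction, $\End_\g(\theta L)$ has dimension two. So $1,\omega$ is a basis and
$\omega^2=0$. The module $\theta^*(\omega\theta L)$ is non-zero, and it is the image of
a square-zero endomorphism of $L\oplus L$. It is therefore simple, and
\eqref{eq-obs} applies to $\omega\theta L$.
\end{proof}

\subsection{A substitute for Clifford's theorem}\label{s3.2}

Let $A$ be an algebra with a homomorphism $U\to A$. We say that $A$ is
\emph{finite over $\g$} if $A=VU$ for a finite dimensional subspace $V\subset A$ which
is a semi-simple module under the adjoint action of $\g$. In this case we also have
$A=UV$, and $A$ is noetherian.

\begin{proposition}\label{prop-cliff}
Let $A$ be finite over $\g$. Let $S$ be a simple $A$-module that contains a simple
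$\g$-submodule $L$ with central character $\chi_\mu$. Then, as a $\g$-module, $S$ is a
finite direct sum of modules of the form $\theta_\nu L$ and $\omega\theta_\nu L$, where
$\nu\in\Lambda_\mu$.
\end{proposition}

\begin{proof}
The action map $V\otimes L\to S$ is $\g$-linear. It is surjective since $VL=AL=S$. By
(P1), the $\chi_\mu$-component of $S$ is then a direct sum of copies of $L$. Hence there
is a non-zero $\g$-homomorphism $p:S\to L$.

Consider the $\g$-homomorphism $S\to\Hom_\C(V,L)=V^*\otimes L$ that sends $y$ to the map
$v\mapsto p(vy)$. If $y$ lies in its kernel, then $p(Ay)=p(UVy)=0$, and so $y=0$. Therefore
$S$ is isomorphic to the image of a homomorphism $V\otimes L\to V^*\otimes L$.

On the $\chi_\nu$-components, this homomorphism is a map
$(\theta_\nu L)^{\oplus b}\to(\theta_\nu L)^{\oplus c}$, by (P1). By Lemma~\ref{lem-end}, it is
given by a matrix over $\C$ or over $\C[\omega]/(\omega^2)$. Invertible row and column
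operations bring such a matrix to a diagonal form with entries in $\{1,\omega,0\}$.
The claim foll.
\end{proof}

\subsection{Passing from $\Delta(\mu)$ to an arbitrary simple module}\label{s3.3}

\begin{proposition}\label{prop-transfer}
Let $A$ be finite over $\g$, and let $\nu\in\Lambda_\mu$ be regular. Assume that some simple
$A$-module $N$ contains singular vectors of weights $\mu$ and $s_\alpha\cdot\nu$. Then, for
every simple $U_\mu$-module $L$, there is a simple $A$-module whose restriction to $\g$ has
$\theta_\nu L$ as a direct summand.
\end{proposition}

\begin{proof}
After replacing $A$ by $A/\Ann_A N$, we may assume that $N$ is faithful. Then $A$ is prime.

The singular vector of weight $\mu$ generates a copy of $\Delta(\mu)$, so
Proposition~\ref{prop-cliff} applies to $N$. The simple quotient $\omega P(\nu)$ of $P(\nu)$ is
$\Delta(\nu)$, which has no vector of weight $s_\alpha\cdot\nu$. Hence $P(\nu)$ is a direct summand
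of $N$. The image of $Z$ in $A$ is finite dimensional. Let $e$ be its idempotent corresponding to
$\chi_\nu$, and set $z=e(\Omega-\chi_\nu(\Omega))\in A$. By Lemma~\ref{lem-end}, we have $z\neq0$.

Next we show that $A\otimes_UL\neq0$. The bimodule $A\otimes_UU_\mu$ is a quotient of
$V\otimes U_\mu$. By (P1), the left $\chi_\mu$-component of the latter is a direct sum of copies of
the simple bimodule $U_\mu$. So the left $\chi_\mu$-component of $A\otimes_UU_\mu$ is isomorphic to
$U_\mu^{\oplus c}$, for some $c$. We have $c>0$, because $A\otimes_U\Delta(\mu)$ surjects onto $N$.
Thus $A\otimes_UL$ contains $L^{\oplus c}\neq0$.

Let $S$ be a simple quotient of the cyclic $A$-module $A\otimes_UL$. It is generated by the image of
$L$, so it contains $L$. The subalgebra $U/\Ann_US$ of $A/\Ann_AS$ therefore surjects onto
$U/\Ann_UL=U_\mu$. By Subsection~\ref{s2.3},
\[
\GKdim A/\Ann_AS\ \geq\ \dim\g-\dim\h\ \geq\ \GKdim A .
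\]
Since $A$ is prime and noetherian, $S$ is faithful. In particular, $zS\neq0$. Among the summands
allowed by Proposition~\ref{prop-cliff}, the only one not killed by $z$ is $\theta_\nu L$.
\end{proof}

\section{Translates that are not artinian}\label{s4}

\subsection{A simple module on the line}\label{s4.1}

Let $\g'$ and $a$ be as in Subsection~\ref{s2.5}, and let $R$ be a simple quotient ring of
$U(\g')$. Fix an integer $q\geq1$ with $q>\deg a$. Write $A_1=\C\langle t,\partial\rangle$ for the Weyl
algebra. We make $M=R[t]$ into an $A_1\otimes R$-module by letting $t$ and $R$ act by left
multiplication and setting
\begin{equation}\label{eq-conn}
\partial\cdot m=\frac{dm}{dt}+t^qm+ma .
\end{equation}
We also need the extension $\widetilde M=M\oplus R[t]u$, where $u$ is a new free generator and
\[
\partial\cdot(mu)=\frac{dm}{dt}u+m .
\]
The quotient $\widetilde M/M$ is $\C[t]\otimes R$, with the standard action of $A_1$ on $\C[t]$.

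Let $j:\mathbb{A}^1\to\PP^1$ be the inclusion. For $k\in\Z$, let $\D'$ be the sheaf of differential
operators on $\mathcal{O}(k-1)$. Using the standard trivialization over $\mathbb{A}^1$, we regard $j_*M$
and $j_*\widetilde M$ as sheaves of $\D'\otimes R$-modules.

\begin{lemma}\label{lem-line}
The module $j_*M$ is simple, and it is an essential submodule of $j_*\widetilde M$.
\end{lemma}

\begin{proof}
We start with the simplicity of $M$. A non-zero submodule $I$ of $M$ is a left ideal of $R[t]$. By
\eqref{eq-conn}, it is stable under the derivation $\delta=\frac{d}{dt}-\operatorname{ad}a$. The adjoint
action of $\g'$ on $R$ is locally finite. Applying (G) to the finite dimensional submodules of $R$, we get
\[
I\otimes_{\C[t]}\C(t)=J\otimes\C(t),
\]
for a non-zero $\operatorname{ad}\g'$-stable subspace $J\subset R$. This $J$ is also a left ideal, hence a
two-sided ideal, hence equal to $R$. So $I$ contains a non-zero element of $\C[t]$. Applying $\delta$
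repeatedly gives $1\in I$.

Now let $\mathcal{I}$ be a non-zero submodule of $j_*M$. The sheaf $j_*M$ has no non-zero sections supported
at infinity, so $\mathcal{I}$ agrees with $M$ on $\mathbb{A}^1$. Let $I_\infty\subset R[t,t^{-1}]$ be the space of
sections of $\mathcal{I}$ over $\PP^1\setminus\{0\}$. It is stable under $R$, $t^{-1}$ and $t\partial$, and it
contains some power $t^p$. Hence it contains $t^pR[t^{-1}]$. As $q>\deg a$, formula \eqref{eq-conn} gives
\[
t\partial\cdot t^{p-q}\in t^{p+1}+t^pR[t^{-1}],
\]
and therefore $t^{p+1}\in I_\infty$. By induction, $I_\infty=R[t,t^{-1}]$. Thus $j_*M$ is simple.

For the second claim, it is enough to show that $M$ is essential in $\widetilde M$. Suppose that a non-zero
submodule $I\subset\widetilde M$ satisfies $I\cap M=0$. Its image in $\C[t]\otimes R$ is non-zero and stable
under differentiation. So $I$ contains an element $m+ru$, with $m\in M$ and $0\neq r\in R$. Then
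$\partial\cdot m+r\in I\cap M=0$. This is impossible, since $\partial\cdot m$ is zero if $m=0$ and has degree
$\deg m+q>0$ otherwise.
\end{proof}

\subsection{Products inside the flag variety}\label{s4.2}

Let $P\supset B$ be the minimal parabolic subgroup attached to $\alpha$, and let $\pi:G/B\to G/P$ be the
projection. Its fibers are projective lines of class $h_\alpha$. We call a closed subvariety $Y\subset G/P$
\emph{split} if
\begin{itemize}
\item $Y$ is isomorphic to the full flag variety of a non-trivial semi-simple group, and
\item $\pi^{-1}(Y)\cong\PP^1\times Y$ over $Y$.
\end{itemize}

\begin{lemma}\label{lem-split}
\hspace{1mm}
\begin{enumerate}[$($a$)$]
\item If $[\g,\g]$ has rank at least two, then $G/P$ contains a split curve.
\item Let $G'\subset G$ be the semi-simple subgroup corresponding to the simple roots orthogonal to $\alpha$.
If $G'\neq1$, then $G'P/P$ is split and is isomorphic to the flag variety of $G'$.
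\end{enumerate}
\end{lemma}

\begin{proof}
Let $(e,h,f)$ be the principal triple in which $e$ is the sum of the simple root vectors and $h\in\h$.
Consider the corresponding action of $SL_2$ on $G/P$. The upper triangular subgroup $B_2$ fixes the base point.
Since the rank is at least two, $f\notin\operatorname{Lie}P$. Hence the stabilizer equals $B_2$, and the orbit
$Y$ is isomorphic to $\PP^1$.

We have $\pi^{-1}(Y)=SL_2\times^{B_2}P/B$. Because $\alpha(h)=2$, the elements $e$ and $h$ act on $P/B$ in the
same way as $e_\alpha$ and $h_\alpha$. So the action of $B_2$ on $P/B$ extends to $SL_2$, and the bundle is
trivial. This proves (a). In (b), the stabilizer $G'\cap P=G'\cap B$ acts trivially on $P/B$, so the bundle is
again trivial.
\end{proof}

\subsection{Construction of $L$}\label{s4.3}

\begin{proposition}\label{prop-bad}
Assume that $G/P$ contains a split subvariety $Y$ of dimension $d$. For every regular $\nu\in\Lambda_\mu$, there
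is a simple $U_\mu$-module $L$ with $\Kdim\theta_\nu L\geq d$.
\end{proposition}

\begin{proof}
Set $k=-(\nu+\rho)(h_\alpha)>0$, and let $i$ be the inclusion of $X=\pi^{-1}(Y)\cong\PP^1\times Y$. The class of
$\D_\nu$ takes the value $k-1$ on the fibers of $\pi$. So the pull-back of $\D_\nu$ to $X$ has the form
$\D'\boxtimes\D''$, where $\D'$ is as in Subsection~\ref{s4.1} and $\D''$ is a sheaf of twisted differential
operators on $Y$.

A curve in $\{\mathrm{pt}\}\times Y$ is not contracted by $\pi$, so its class does not lie in $\Q h_\alpha$. Since
$\mu$ is $\alpha$-generic, the class of $\D''$ is irrational on all curves in $Y$, and thus on all coroots of the
group of $Y$. By \eqref{eq-simple} and Subsection~\ref{s2.4}, the ring $R=\Gamma(\D'')$ is simple. Moreover,
$\Gamma$ is an equivalence for $\D''$ and for all its twists by line bundles. We may therefore identify
$\D'\boxtimes\D''$-modules on $X$ with $\D'\otimes R$-modules on $\PP^1$.

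Over the open cell of $Y$, the sections of $\D''$ form the Weyl algebra $A_d$. Taking preimages under restriction
embeds the poset of left ideals of $A_d$ into the poset of submodules of $\D''$. Hence $\Kdim R\geq d$.

The quotient $j_*\widetilde M/j_*M=j_*\mathcal{O}_{\mathbb{A}^1}\otimes R$ contains the submodule
$\mathcal{O}(k-1)\otimes R$. Let $\mathcal{E}\subset j_*\widetilde M$ be the preimage of this submodule. Define
the $U_\nu$-modules
\[
E_0=\Gamma(i_+j_*M)\ \subset\ E=\Gamma(i_+\mathcal{E}).
\]
As $\nu$ is regular, the functor $\Gamma\circ i_+$ is exact and preserves lattices of submodules. By
Lemma~\ref{lem-line}, the submodule $E_0$ is simple and essential in $E$. Different left ideals of $R$ give
different submodules of $E/E_0$.

We now compute $\theta_\nu^*$ on these modules, using \eqref{eq-transl} and \eqref{eq-layers}. The normal bundle of
$X$ is pulled back from $Y$, and $\mathcal{L}(\mu-\nu)$ has degree $-k$ on the fibers of $\pi$.
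\begin{itemize}
\item For $E/E_0$, each layer of the twisted sheaf has the form $\mathcal{O}(-1)\boxtimes\mathcal{G}$, for some sheaf
$\mathcal{G}$ on $Y$. Such a sheaf has no non-zero global sections. Hence $\theta_\nu^*(E/E_0)=0$.
\item For $E_0$, the lowest layer has the form
$j_*\mathcal{O}_{\mathbb{A}^1}\boxtimes(\mathcal{K}\otimes\D'')$, for a line bundle $\mathcal{K}$ on $Y$. The sheaf
$\mathcal{K}\otimes\D''$ is a non-zero module over a twist of $\D''$, so it has non-zero global sections. Hence
$\theta_\nu^*E_0\neq0$.
\end{itemize}
Set $L=\theta_\nu^*E_0=\theta_\nu^*E$. By \eqref{eq-transl}, $L$ is the space of global sections of a simple
$\D_\mu$-module. Being non-zero, it is a simple $U_\mu$-module.

The adjunction morphism $E\to\theta_\nu L$ restricts to the morphism $E_0\to\theta_\nu L$ which is adjoint to the
identity of $L$. So it is non-zero on $E_0$. As $E_0$ is simple and essential, the morphism is injective.
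Therefore $\Kdim\theta_\nu L\geq\Kdim R\geq d$.
\end{proof}

\section{Simple supermodules}\label{s5}

\subsection{The main result}\label{s5.1}

This section is devoted to the following statement.

\begin{theorem}\label{thm-main}
Let $\s$ be a finite dimensional simple complex Lie superalgebra with $\s_{\bar1}\neq0$. All simple
$\s$-supermodules have finite length over $\s_{\bar0}$ if and only if $\s$ is isomorphic to $\mathfrak{osp}(1|2)$
or to $\mathfrak{sl}(2|1)$.
\end{theorem}

\subsection{The case of rank at most one}\label{s5.2}

The next lemma is well known. We include the argument for completeness.

\begin{lemma}\label{lem-rank1}
Assume that $\s_{\bar0}=\g$ is reductive, acts semi-simply on $\s$, and that $[\g,\g]$ has rank at most one. Then
$V\otimes L$ has finite length, for every simple $\g$-module $L$ and every finite dimensional semi-simple
$\g$-module $V$. Moreover, every simple $\s$-supermodule has finite length over $\g$.
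\end{lemma}

\begin{proof}
The center of $\g$ acts on $L$ by scalars, so for the first claim we may assume that $\g=\mathfrak{sl}_2$. Each
$U_\lambda$ is then a domain of Gelfand--Kirillov dimension two, and its quotient by any non-zero left ideal has
finite length, see \cite[Theorem~4.26]{Ma1}. The module $V\otimes L$ is finitely generated and has
Gelfand--Kirillov dimension at most one. By \cite[Theorem~5.1]{Ko}, it is killed by an ideal of finite codimension
in $Z$. So it has a finite filtration whose layers are cyclic modules over various $U_\lambda$. By dimension, each
layer is a proper quotient of $U_\lambda$, and thus has finite length.

A simple supermodule $S$ is finitely generated over $U$. Hence $S_{\bar0}$ or $S_{\bar1}$ has a simple quotient $L$.
By adjunction, $S$ embeds into $\Hom_U(U(\s),L)\cong(\bigwedge\s_{\bar1})^*\otimes L$.
\end{proof}

\subsection{Reduction to highest weight supermodules}\label{s5.3}

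Assume now that $\s_{\bar0}=\g\ltimes\rr$, where $\rr$ is an ideal and $\g$ is a reductive subalgebra acting
semi-simply on $\s$. We say that $\rr$ acts \emph{nilpotently} on a module $N$ if $\rr^pN=0$, for some $p$.

\begin{proposition}\label{prop-crit}
Let $\alpha$ be a simple root of $\g$ such that $G/P$ contains a split subvariety of dimension $d$. Assume that
there is a simple supermodule $N$ on which $\rr$ acts nilpotently and which contains
\begin{itemize}
\item a singular vector of $\alpha$-generic weight $\mu$, and
\item a singular vector of weight $\mu+\gamma$, where $\gamma\in\Lambda$ and $\gamma(h_\alpha)>0$.
\end{itemize}
Then some simple supermodule has Krull dimension at least $d$ over $\g$ and has infinite length over $\s_{\bar0}$.
\end{proposition}

\begin{proof}
Supermodules are the same as modules over $U(\s)\rtimes\Z/2\Z$, where the group acts by the parity automorphism.
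Let $A$ be the image of this algebra in $\End_\C(N)$. Since $\rr$ acts nilpotently, the PBW theorem shows that $A$ is
finite over $\g$.

The weight $\nu=s_\alpha\cdot(\mu+\gamma)$ is a regular element of $\Lambda_\mu$. Let $L$ be given by
Proposition~\ref{prop-bad}. By Proposition~\ref{prop-transfer}, some simple $A$-module $S$ has $\theta_\nu L$ as a
direct summand over $\g$. So $S$ is a simple supermodule of Krull dimension at least $d\geq1$ over $\g$.

The ideal $\rr$ acts nilpotently on $S$, so it kills each simple $\s_{\bar0}$-subquotient of $S$. A composition series
over $\s_{\bar0}$ would therefore be a composition series over $\g$, and there is none.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{s5.4}

For $\mathfrak{osp}(1|2)$ and $\mathfrak{sl}(2|1)$ we apply Lemma~\ref{lem-rank1}. By Kac's classification \cite{Kac},
any other $\s$ belongs to one of the following families:
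\begin{itemize}
\item the remaining basic classical superalgebras;
\item $\mathfrak{spe}(n)=P(n-1)$ and $\mathfrak{psq}(n)=Q(n-1)$, for $n\geq3$;
\item $W(n)$ and $S(n)$, for $n\geq3$; $\widetilde S(n)$, for even $n\geq4$; and $H(n)$, for $n\geq5$.
\end{itemize}
In the first two families, we take $\g=\s_{\bar0}$ and $\rr=0$. In the last family, $\g$ is the part of degree zero
and $\rr$ is the sum of the parts of positive even degree. In all cases $[\g,\g]$ has rank at least two. By
Lemma~\ref{lem-split}(a), it suffices to find $\alpha$ and $N$ as in Proposition~\ref{prop-crit}.

\emph{All cases except $\mathfrak{psq}(n)$.} We use a decomposition $\s=\bigoplus_p\s(p)$ compatible with the parity.
For a basic classical superalgebra, choose a distinguished system of simple roots, with unique odd root $\beta$, and
grade by the coefficient of $\beta$. For $\mathfrak{spe}(n)$, $W(n)$, $S(n)$ and $H(n)$, take the standard grading. For
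$\widetilde S(n)$, the components with $p\geq0$ are those of $S(n)$, and $\s(-1)$ is spanned by the elements
$(1+\xi_1\cdots\xi_n)\partial_i$. The rule $[\s(p),\s(p')]\subset\s(p+p')$ holds always, with the single exception of
$p=p'=-1$ for $\widetilde S(n)$. That bracket will not be used. The subalgebra $\s(0)$ is a Levi subalgebra of $\g$,
and we choose $\n_+\subset\s(0)\oplus\s(2)$.

We claim that there are a simple root $\alpha$ of $\s(0)$, a highest weight vector $y$ of the $\s(0)$-module $\s(-1)$,
of weight $\gamma$, and an element $y'\in\s(1)$ such that
\begin{equation}\label{eq-data}
\gamma(h_\alpha)>0\qquad\text{and}\qquad[y',y]\in\h\setminus\C h_\alpha .
\end{equation}
In the basic classical case, let $\alpha$ be a simple root adjacent to $\beta$, and take $y=f_\beta$ and $y'=e_\beta$.
Then $\gamma=-\beta$ and $\beta(h_\alpha)<0$. If $\beta$ is isotropic, then $[y',y]$ is a non-zero element of $\ker\beta$,
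so it is not proportional to $h_\alpha$. Otherwise $\s=\mathfrak{osp}(1|2n)$ with $n\geq2$, and $[y',y]$ is a non-zero
multiple of the coroot of $2\beta$.

For the other superalgebras, the following table gives the data, up to non-zero scalars.
\[
\begin{array}{c|c|c|c|c}
\s&\alpha&y&y'&[y',y]\\\hline
\mathfrak{spe}(n)&\varepsilon_{n-2}-\varepsilon_{n-1}&v_{n-1}^*\wedge v_n^*&v_{n-1}v_n&E_{n-1,n-1}-E_{nn}\\
W(n),\,S(n)&\varepsilon_{n-1}-\varepsilon_n&\partial_n&\xi_n(\xi_1\partial_1-\xi_2\partial_2)&\xi_1\partial_1-\xi_2\partial_2\\
\widetilde S(n)&\varepsilon_{n-1}-\varepsilon_n&(1+\xi_1\cdots\xi_n)\partial_n&\xi_n(\xi_1\partial_1-\xi_2\partial_2)&\xi_1\partial_1-\xi_2\partial_2\\
H(n)&\varepsilon_1-\varepsilon_2&\xi_1&\eta_1\xi_2\eta_2&\xi_2\eta_2
\end{array}
\]
In the first row, $\s(-1)=\bigwedge^2(\C^n)^*$ and $\s(1)=S^2\C^n$, and $v_1,\dots,v_n$ is the standard basis of $\C^n$.
In the last row we use generating functions, where $\xi_i$ and $\eta_i$ are Poisson dual and have weights
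$\varepsilon_i$ and $-\varepsilon_i$. In each row $\gamma(h_\alpha)=1$.

By \eqref{eq-data}, there is an $\alpha$-generic $\mu$ with $\mu([y',y])\neq0$. Take the Verma module over $\s(0)$ of
highest weight $\mu$, let all $\s(p)$ with $p>0$ act on it by zero, and induce to $\s$. Let $N$ be a simple quotient of
the induced supermodule, and let $v\in N$ be the image of the generator. Then $v$ is a singular vector of weight $\mu$.

The vector $yv$ is non-zero, because $y'yv=\mu([y',y])v$. It is killed by $\n_+\cap\s(0)$, because $y$ is a highest
weight vector. It is killed by $\s(2)$, because $[\s(2),y]\subset\s(1)$. Hence $yv$ is a singular vector of weight
$\mu+\gamma$.

In the Cartan type cases, the induced supermodule has a finite filtration by the number of factors from $\s(-1)$.
For $p>0$, the component $\s(p)$ lowers this filtration by $p$. So $\rr$ acts nilpotently on $N$, as required.

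\emph{The case $\mathfrak{psq}(n)$.} Write $\bar x$ for the odd copy of a matrix $x$, so that
$[\bar x,\bar y]=xy+yx$. Set $\alpha=\varepsilon_1-\varepsilon_2$, $\beta=\varepsilon_2-\varepsilon_3$, $e=E_{23}$,
$f=E_{32}$ and $h=E_{22}-E_{33}$. Let $\mu$ be $\alpha$-generic. Then both $c=\mu(h)$ and $c'=\mu(E_{22}+E_{33})$ are
irrational.

Let $N$ be a simple highest weight supermodule of highest weight $\mu$. Choose a non-zero vector $v$ of weight $\mu$,
and set
\[
w=\bar fv-c^{-1}f\bar hv .
\]
Then $ew=\bar hv-\bar hv=0$, and the other simple root vectors kill $w$ for reasons of weight. Further,
$[\bar e,\bar f]=\bar h^2=E_{22}+E_{33}$ and $[\bar e,f]=\bar h$. This gives $\bar ew=c'(1-c^{-1})v\neq0$. So $w$ is a
singular vector of weight $\mu-\beta$, and $-\beta(h_\alpha)=1$. The proof of Theorem~\ref{thm-main} is complete.
\hfill$\square$

\begin{remark}\label{rem-osp}
For superalgebras that are not simple, the rank of $[\g,\g]$ does not determine the answer. Let
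$\s=\mathfrak{osp}(1|2)\oplus\mathfrak{sl}_2$, and let $S$ be a simple supermodule. Each of $S_{\bar0}$ and $S_{\bar1}$
is simple or zero over $U(\s)_{\bar0}$. This algebra is generated by $U(\s_{\bar0})$ and the $\s_{\bar0}$-invariant
element $y_1y_2-y_2y_1$, where $y_1,y_2$ is a basis of $\s_{\bar1}$. That element is central in $U(\s)_{\bar0}$, so it
acts on $S_{\bar0}$ and on $S_{\bar1}$ by scalars. Hence $S$ has length at most two over $\s_{\bar0}$.
\end{remark}

\section{Kac modules}\label{s6}

\subsection{Results}\label{s6.1}

\begin{theorem}\label{thm-kac}
Let $\s=\mathfrak{gl}(m|n)$, where $m\geq n\geq1$.
\begin{enumerate}[$($a$)$]
\item If $m+n\leq3$, then all simple supermodules, and all $K(L)$ with $L$ simple, have finite length over
$\s_{\bar0}$.
\item If $m+n\geq4$, set $d=\max\{1,\binom{m-2}{2}+\binom{n}{2}\}$. Then there is a simple supermodule of Krull
dimension at least $d$ over $\s_{\bar0}$. There is also a simple $\s_{\bar0}$-module $L$ such that $K(L)$ has Krull
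dimension at least $d$ as a supermodule.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm-kac}}\label{s6.2}

Let $\g=\s_{\bar0}$. As a $\g$-module, $K(L)\cong\bigwedge\s(-1)\otimes L$. So (a) follows from Lemma~\ref{lem-rank1}.

Assume $m+n\geq4$, so that $m\geq2$. Set $\alpha=\varepsilon_{m-1}-\varepsilon_m$ and $\beta=\varepsilon_m-\delta_1$. By
Lemma~\ref{lem-split}, the variety $G/P$ contains a split subvariety of dimension $d$. The argument given for basic
classical superalgebras in Subsection~\ref{s5.4} applies to $\s$ without changes. Hence Proposition~\ref{prop-crit}
provides the required simple supermodule.

For Kac modules we use an atypical weight instead. Let $h_\beta=[e_\beta,f_\beta]=E_{mm}+E_{m+1,m+1}$. Adding a multiple
of $\varepsilon_1+\dots+\varepsilon_m$ to a weight does not change its values on the coroots of $\g$. We can therefore
choose an $\alpha$-generic $\mu$ with
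\[
\mu(h_\beta)=0 .
\]
The weight $\nu=s_\alpha\cdot(\mu-\beta)=\mu-\beta-\alpha$ is a regular element of $\Lambda_\mu$. Both $-\beta$ and
$-\beta-\alpha$ occur in $\s(-1)$ with multiplicity one. By (P1) and (P2), the $\chi_\nu$-component of $\s(-1)\otimes L$
is isomorphic to $\theta_\nu L$, for every $U_\mu$-module $L$.

For a positive odd root $\gamma$, let $e_\gamma\in\s(1)$ and $f_\gamma\in\s(-1)$ be the corresponding matrix units. The
element $T=\sum_\gamma f_\gamma e_\gamma$ commutes with $\g$. On the subspace $\s(-1)\otimes L$ of $K(L)$, it acts by
\[
T(f\otimes l)=\sum_\gamma f_\gamma\otimes[e_\gamma,f]\,l .
\]
Thus $T$ acts through an element of $\End_\C(\s(-1))\otimes U$. Its kernel on $\s(-1)\otimes L$ consists exactly of the
vectors killed by $\s(1)$.

Let $v$ be the highest weight vector of $\Delta(\mu)$. For $\gamma\neq\beta$ we have $[e_\gamma,f_\beta]\in\n_+$. Hence
\[
T(f_\beta\otimes v)=\mu(h_\beta)f_\beta\otimes v=0 .
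\]
The singular vector $f_\beta\otimes v$ has weight $s_\alpha\cdot\nu$, so it lies in $\theta_\nu\Delta(\mu)$. Therefore $T$
is not invertible on this module. By Lemma~\ref{lem-end}, it acts there as $b\omega$, for some $b\in\C$. By (P4), we have
$T=b\omega$ on $\theta_\nu L$, for every simple $U_\mu$-module $L$.

Now take $L$ from Proposition~\ref{prop-bad}, and let $Q$ be the kernel of $\omega$ on $\theta_\nu L$. By
Lemma~\ref{lem-end}, the quotient $\theta_\nu L/Q$ is simple, so $\Kdim Q\geq d$. By the previous paragraph, $\s(1)Q=0$.
Consequently, a $\g$-submodule $Q'\subset Q$ generates the subsupermodule $\bigwedge\s(-1)\cdot Q'$ of $K(L)$. The
intersection of this subsupermodule with $\s(-1)\otimes L$ equals $Q'$. So the poset of $\g$-submodules of $Q$ embeds into
the poset of subsupermodules of $K(L)$, and $K(L)$ has Krull dimension at least $d$.
\hfill$\square$

\end{document}
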